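\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Helly groups and relative hyperbolicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is (\emph{coarsely}) \emph{Helly} when it has a geometric action on a graph in which pairwise intersecting balls always share a vertex (up to a bounded error). Osajda and Valiunas proved that a finitely generated relatively hyperbolic group inherits each of these properties from its peripheral subgroups. We give a short proof of both theorems. One application of the linear isoperimetric inequality replaces their analysis of geodesics, and one statement about tangent balls yields both the coarse Helly property and the stability of intervals.
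\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{sec:intro}

Call a graph \emph{$\xi$-coarsely Helly} if, for every family of pairwise intersecting balls $B_{r_i}(x_i)$, the enlarged balls $B_{r_i+\xi}(x_i)$ have a common vertex. The graph is \emph{coarsely Helly} if this holds for some $\xi$, and \emph{Helly} if it holds for $\xi=0$. The same adjectives apply to a group with a geometric action on such a graph.

Hyperbolic groups are Helly, by work of Lang \cite{Lang} and of Chalopin, Chepoi, Genevois, Hirai and Osajda \cite{ccgho}. Our aim is a short proof of the following two relative versions of this fact, due to Osajda and Valiunas \cite[Theorems~1.1~\&~1.2]{OV}.

\begin{thm}[Helly Combination Theorem] \label{thm:helly}
If a finitely generated group $G$ is hyperbolic relative to Helly subgroups, then $G$ is Helly.
\end{thm}

\begin{thm}[Coarse Helly Combination Theorem] \label{thm:coarse}
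If a finitely generated group $G$ is hyperbolic relative to coarsely Helly subgroups, then $G$ is coarsely Helly.
\end{thm}

The proof in \cite{OV} attaches Rips graphs of the peripheral graphs, at a large scale $N$, to a subdivided Cayley graph of $G$. It then has three stages. First, geodesics are shown to determine relative quasi-geodesics, by adapting a method of forbidden subwords due to Antol\'in and Ciobanu \cite{AC}. Second, the graph is shown to have stable intervals when the peripheral graphs do. Third, it is shown to be coarsely Helly, by examining the ways in which a triangle can cross a peripheral graph. These stages rest on Osin's theorems about relative bigons, triangles and polygons. A criterion from \cite{ccgho}, stated below as Theorem~\ref{thm:ccgho}, finishes the argument.

We keep the graph of \cite{OV}, without the subdivision, and we keep the final criterion. The simplifications concern the three stages in between.

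\medskip

We view the graph, called $Y(N)$ here, as a blow-up of the coned-off Cayley graph $K$. Each vertex of $K$ becomes a subgraph, called a \emph{piece}, and each edge of $K$ becomes one edge, called a \emph{bridge}. Collapsing the pieces gives a map $x \mapsto \hat x$ from $Y(N)$ to $K$; see Section~\ref{ssec:Y}. The first stage is replaced by the following inequality.

\begin{thm}[Counting Bridges] \label{thm:bridges}
For all large enough $N$, every geodesic in $Y(N)$ from a vertex $x$ to a vertex $y$ contains at most $6\,d_K(\hat x,\hat y)$ bridges.
\end{thm}

To prove it we sum the increments of one Lipschitz function around one closed path. The inequality says both that geodesics project to quasi-geodesics and that pieces are convex. The former is the geodesic case of \cite[Theorem~1.5]{OV}, adapted to $Y(N)$, and is the only case needed. A convexity result like the latter was obtained by Hoda and Krishna \cite{HK} using truncated horoballs.

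The second and third stages are replaced by Proposition~\ref{prop:tangent}. Suppose that the pieces are Helly, and consider pairwise intersecting balls, two of which are tangent. The proposition finds a vertex close to all the balls that lies \emph{exactly} in the two tangent ones. Stability of intervals is then the case of three balls, and needs no separate argument. To prove the proposition we project all the balls to one piece. Their images intersect pairwise automatically, which removes the case analysis of the third stage.

Besides the final criterion, we quote only the equivalence of the standard definitions of relative hyperbolicity and two textbook facts about hyperbolic graphs. No result proved in \cite{OV} is used, and the coset penetration estimates that we need are proved here.

\medskip

Section~\ref{sec:prelim} contains the background and the construction of $Y(N)$. Theorem~\ref{thm:bridges} is the subject of Section~\ref{sec:bridges}, and Theorems~\ref{thm:helly}~\&~\ref{thm:coarse} are deduced in Section~\ref{sec:helly}.

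\section{Preliminaries} \label{sec:prelim}

\subsection{Hyperbolic graphs}

Graphs are simplicial and, unless stated otherwise, connected. Distances are measured between vertices. Radii and additive constants are non-negative integers, so $B_r(x)$ meets $B_{r'}(y)$ exactly when $d(x,y) \leq r+r'$. An action on a graph is \emph{geometric} if vertex stabilisers are finite and there are finitely many orbits of vertices and edges; the graph is then locally finite.

The length of a path $\gamma$ is denoted by $|\gamma|$. A path is a \emph{$\lambda$-quasi-geodesic} if the length of each subpath is at most $\lambda$ times the distance between the ends of that subpath. A \emph{circuit} is an embedded closed path of length at least $3$. The following standard facts do not require local finiteness.

\begin{lem}[see {\cite[III.H.1.8, III.H.2.6 and III.H.2.7]{BH}}] \label{lem:hyp}
For every hyperbolic graph there are constants $\sigma,\ell \geq 1$ such that the following hold.
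\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{it:slim} In a triangle whose sides are $6$-quasi-geodesics, every vertex of one side is within $\sigma$ of the union of the other two.
\item \label{it:iso} A closed path of length $n$ is, as an integral $1$-chain, a sum of at most $\ell n$ oriented circuits of length at most $\ell$.
\end{enumerate}
\end{lem}

Part~\ref{it:iso} is the linear isoperimetric inequality: Dehn's algorithm cuts the path into at most $n$ closed paths of bounded length, and each of these is a sum of boundedly many circuits.

\subsection{Relative hyperbolicity}

Let $G$ have a finite symmetric generating set $S$ with $1 \notin S$, and let $H_1,\ldots,H_m \leq G$. The \emph{coned-off Cayley graph} $K$ has vertex set $G \sqcup \bigsqcup_j G/H_j$, and edges $\{g,gs\}$ and $\{g,gH_j\}$ for $g \in G$, $s \in S$ and $1 \leq j \leq m$. Following Bowditch \cite{Bow}, a graph is \emph{fine} if each edge lies in only finitely many circuits of each length.

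\begin{defn}
The group $G$ is \emph{hyperbolic relative to} $H_1,\ldots,H_m$ if $K$ is hyperbolic and fine.
\end{defn}

This covers the hypothesis of \cite{OV}, which is phrased using Osin's definition. Indeed, a finitely generated group has only finitely many non-trivial peripheral subgroups, and the finite ones may be discarded \cite[Corollary~2.48 and Theorem~2.40]{Osin}. Osin's definition is then equivalent to Bowditch's \cite[Theorem~1.1]{Hru}, and the latter implies that $K$ is hyperbolic and fine \cite[Proposition~4.3]{MPW}; see also \cite[Theorem~3.25]{GM}.

From now on $G$ is hyperbolic relative to $H_1,\ldots,H_m$, and $\sigma,\ell$ are the constants of Lemma~\ref{lem:hyp} for $K$.

\subsection{The graph \texorpdfstring{$Y(N)$}{Y(N)}} \label{ssec:Y}

Suppose that each $H_j$ acts geometrically on a graph $\Gamma_j$, and choose a vertex $o_j \in \Gamma_j$. Let $G \times_{H_j} \Gamma_j$ be the quotient of $G \times \Gamma_j$ by the relation $(gh,z) \sim (g,hz)$ for $h \in H_j$. It is a disjoint union of copies $\Gamma_v$ of $\Gamma_j$, one for each coset $v \in G/H_j$, and $G$ acts on it from the left. For $v=g \in G$, let $\Gamma_v$ be the single vertex $g$. Thus every vertex $v$ of $K$ has a graph $\Gamma_v$, whose metric we call $d_v$.

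\begin{defn}[cf.\ {\cite[Section~2.3]{OV}}]
For $N \geq 1$, the graph $Y(N)$ has vertex set $\bigsqcup_v V(\Gamma_v)$ and two kinds of edges:
\begin{enumerate}[label=(\roman*)]
\item \emph{internal edges}, joining distinct $x,y \in \Gamma_v$ with $d_v(x,y) \leq N$;
\item \emph{bridges}, namely $\{g,gs\}$ and $\{g,[g,o_j]\}$ for $g \in G$, $s \in S$ and $1 \leq j \leq m$.
\end{enumerate}
The subgraph spanned by $V(\Gamma_v)$ is the \emph{piece} over $v$. For $x$ in this piece we put $\hat x = v$.
\end{defn}

The map $x \mapsto \hat x$ is $G$-equivariant and matches the bridges bijectively with the edges of $K$. In particular, $Y(N)$ is connected. A path $\gamma$ in $Y(N)$ projects to a path $\hat\gamma$ in $K$, with one edge for each bridge of $\gamma$.

The action of $G$ on $Y(N)$ is geometric. Indeed, each vertex stabiliser is trivial or conjugate to a vertex stabiliser of some $H_j \curvearrowright \Gamma_j$, and there are at most $|S|+m$ orbits of bridges. There are finitely many orbits of vertices and internal edges because each $\Gamma_j$ is locally finite and cocompact.

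The path metric of the piece over $v$ is $\lceil d_v/N \rceil$, so its balls of radius $r$ are the balls of radius $rN$ in $\Gamma_v$. Hence, if all the $\Gamma_j$ are $\xi$-coarsely Helly, then so are all the pieces.

Finally, we use a variant of Dahmani's angles \cite{Dah}. If two edges of $K$ share a vertex $v$, their \emph{angle} at $v$ is the $d_v$-distance between the ends of their bridges in $\Gamma_v$. Angles are $G$-invariant and do not depend on $N$. As $K$ is fine and has finitely many orbits of edges, it has finitely many orbits of circuits of each length. So for each $k$ there is an integer $\theta(k) \geq 1$ such that
\begin{equation} \label{eq:angle}
\text{all angles of all circuits of length at most $k$ in $K$ are at most $\theta(k)$.}
\end{equation}

\section{Projecting geodesics to quasi-geodesics} \label{sec:bridges}

Here we prove Theorem~\ref{thm:bridges}. A geodesic in $Y(N)$ might take a detour in $K$ in order to save distance inside the pieces. The isoperimetric inequality shows that the saving, measured in the metrics $d_v$, is at most linear in the length of the detour. After division by $N$, it is too small to pay for many extra bridges.

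The linear bound is the following lemma, which can be seen as a dual form of \cite[Lemma~2.27]{Osin}. Put $A = \ell^2\theta(\ell)$.

\begin{lem} \label{lem:cochain}
Let $\varphi$ be a real function on the vertices of $Y(N)$ that is $1$-Lipschitz on each $(\Gamma_v,d_v)$. For an oriented edge $e$ of $K$ whose bridge runs from $b$ to $a$, put $\omega(e) = \varphi(b)-\varphi(a)$, and extend $\omega$ linearly to $1$-chains. Then $|\omega(c)| \leq A|c|$ for every closed path $c$ in $K$.
\end{lem}

\begin{proof}
Let $c$ first be a circuit of length at most $\ell$, with cyclically ordered vertices $v_i$. Its bridges arrive in $\Gamma_{v_i}$ at a vertex $a_i$ and depart from a vertex $b_i$. Then
\[
\omega(c) = \sum_i \bigl(\varphi(b_i)-\varphi(a_{i+1})\bigr) = \sum_i \bigl(\varphi(b_i)-\varphi(a_i)\bigr).
\]
By \eqref{eq:angle} we have $d_{v_i}(a_i,b_i) \leq \theta(\ell)$, so $|\omega(c)| \leq \ell\theta(\ell)$. The general case follows from Lemma~\ref{lem:hyp}\ref{it:iso}.
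\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridges}]
Let $N \geq 2A$, and let $\gamma$ be a geodesic from $x$ to $y$ containing $n$ bridges. Let $\alpha = (v_0,\ldots,v_k)$ be a geodesic in $K$ from $\hat x$ to $\hat y$. Put $a_0=x$ and $b_k=y$, and let the $i$-th bridge of $\alpha$ run from $b_{i-1} \in \Gamma_{v_{i-1}}$ to $a_i \in \Gamma_{v_i}$. Write $T = \sum_{i=0}^k d_{v_i}(a_i,b_i)$. Joining each $a_i$ to $b_i$ inside its piece gives a path from $x$ to $y$, so
\begin{equation} \label{eq:upper}
|\gamma| \leq k + \sum_{i=0}^k \bigl\lceil d_{v_i}(a_i,b_i)/N \bigr\rceil < 2k+1+T/N.
\end{equation}

Since the $v_i$ are distinct, we may define $\varphi = d_{v_i}(a_i,\cdot)$ on $\Gamma_{v_i}$, and $\varphi=0$ on all other pieces. Let $\omega$ be as in Lemma~\ref{lem:cochain}. Then $\varphi(x)=0$ and $\omega(\alpha) = T-\varphi(y)$. Along $\gamma$, each of the $|\gamma|-n$ internal edges raises $\varphi$ by at most $N$, and the bridges change it by $-\omega(\hat\gamma)$ in total. Thus $\varphi(y) \leq N(|\gamma|-n)-\omega(\hat\gamma)$. Applying Lemma~\ref{lem:cochain} to $\alpha$ followed by the reverse of $\hat\gamma$, we get
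\[
T \leq N(|\gamma|-n) + \omega(\alpha)-\omega(\hat\gamma) \leq N(|\gamma|-n) + A(k+n).
\]
Substituting this into \eqref{eq:upper} gives $n < 2k+1+(k+n)/2$, that is, $n \leq 5k+1$. If $k \geq 1$, then $n \leq 6k$. If $k=0$, then $\hat\gamma$ is a closed path of length at most $1$, and so $n=0$ because $K$ has no loops.
\end{proof}

\section{Hellyness} \label{sec:helly}

We turn to Theorems~\ref{thm:helly}~\&~\ref{thm:coarse}, beginning with the criterion that leads from the coarse property to the exact one.

\begin{defn}[Lang \cite{Lang}]
The \emph{interval} $I(x,y)$ is the set of vertices lying on geodesics from $x$ to $y$. A graph has \emph{stable intervals} if there is $\beta$ such that, for all vertices $x,x',y$ with $x$ adjacent to $x'$, every vertex of $I(x,y)$ is within $\beta$ of $I(x',y)$.
\end{defn}

\begin{thm}[{\cite[Theorem~1.2]{ccgho}}] \label{thm:ccgho}
Every group with a geometric action on a coarsely Helly graph with stable intervals is Helly.
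\end{thm}

Fix $N$ as in Theorem~\ref{thm:bridges}, and write $Y=Y(N)$ and $d=d_Y$. Applying that theorem to subpaths gives two facts, which we use freely.
\begin{enumerate}[label=(\alph*)]
\item Geodesics of $Y$ project to $6$-quasi-geodesics of $K$.
\item Pieces are convex. So a geodesic that meets a piece meets it in a subpath, and $d$ restricts to the path metric of each piece.
\end{enumerate}

\subsection{Projections to pieces}

Let $P$ be a piece and $x$ a vertex of $Y$. Call $t \in P$ an \emph{entry point of $x$} in $P$ if some geodesic from $x$ to $t$ meets $P$ only in $t$. When a geodesic from $x$ to $y$ meets $P$, its first and last vertices in $P$ are entry points of $x$ and $y$, respectively. A vertex of $P$ is its own unique entry point. We choose a vertex $\pi_P(x)$ of $P$ nearest to $x$; this too is an entry point of $x$.

The next two lemmas are versions for $Y$ of familiar facts: bounded coset penetration \cite{Farb,Sis}, and relative thinness of triangles \cite[Theorem~3.26]{Osin}.

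\begin{lem} \label{lem:entry}
There is a constant $\delta$ such that the following hold for every piece $P$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{it:entry} If a geodesic from $x$ to $x'$ meets $P$ at most in its last vertex, then every entry point of $x$ in $P$ is within $\delta$ of every entry point of $x'$. In particular, this holds when $x=x'$.
\item \label{it:ball} If $z \in B_r(x)$, then $d(\pi_P(x),\pi_P(z)) \leq \max\{r-d(x,P),0\}+2\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:entry} Let $P$ lie over $v$, let $\alpha$ be the given geodesic, and let $t,t'$ be entry points of $x,x'$, reached by geodesics $\gamma,\gamma'$ that meet $P$ only at their ends.

Suppose first that $\alpha$ misses $P$. Then $\hat\alpha,\hat\gamma,\hat\gamma'$ form a $6$-quasi-geodesic triangle in which $v$ occurs only as the last vertex of $\hat\gamma$ and $\hat\gamma'$. Let $u,u'$ be the penultimate vertices of these two sides. We will join $u$ to $u'$ by a short path missing $v$.

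Go back along $\hat\gamma$ from $v$, and stop at the first vertex $z$ with $d_K(v,z)=\sigma+1$ or $z=\hat x$. A path of length at most $\sigma$ missing $v$ joins $z$ to some $w \in \hat\alpha \cup \hat\gamma'$: use Lemma~\ref{lem:hyp}\ref{it:slim} in the first case, and take $w=z$ in the second. Define $z' \in \hat\gamma'$ and $w' \in \hat\alpha \cup \hat\gamma$ symmetrically. If $w \in \hat\gamma'$, take the route $u,z,w,u'$, whose last leg follows $\hat\gamma'$. The case $w' \in \hat\gamma$ is symmetric. Otherwise take the route $u,z,w,w',z',u'$, whose middle leg follows $\hat\alpha$. In each case the route misses $v$. All the named vertices are within $2\sigma+1$ of $v$, so each of the at most five legs has length at most $6(4\sigma+2)$.

If $u=u'$, then $\gamma$ and $\gamma'$ end with the same bridge, and $t=t'$. If not, a shortest path from $u$ to $u'$ missing $v$ closes up through $v$ to a circuit, whose angle at $v$ is $d_v(t,t')$. By \eqref{eq:angle},
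\[
d(t,t') \leq d_v(t,t') \leq \delta := \theta\bigl(30(4\sigma+2)+2\bigr).
\]

Taking $\alpha$ trivial shows that any two entry points of a vertex outside $P$ are within $\delta$, and for a vertex of $P$ this is clear. This also settles the remaining case $x' \in P$, since then $t'=x'$ is an entry point of $x$.

\ref{it:ball} If a geodesic from $x$ to $z$ misses $P$, apply \ref{it:entry}. Otherwise, its first and last vertices in $P$ are at most $r-d(x,P)$ apart. By \ref{it:entry} they are within $\delta$ of $\pi_P(x)$ and $\pi_P(z)$, respectively.
\end{proof}

\begin{lem} \label{lem:thin}
There is a constant $\mu$ such that, if a piece $P$ meets the side $[x,y]$ of a geodesic triangle $xyu$ in $Y$, then $\pi_P(u)$ is within $\mu$ of $\Sigma = [x,u] \cup [u,y]$.
\end{lem}

\begin{proof}
Let $a$ be the first vertex of $[x,y]$ in $P$. By Lemma~\ref{lem:entry}\ref{it:entry}, the vertex $\pi_P(u)$ is within $\delta$ of $[x,u]$ if $[x,u]$ meets $P$, and within $\delta$ of $a$ otherwise. So it suffices to bound $d(a,\Sigma)$.

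By Lemma~\ref{lem:hyp}\ref{it:slim} there is $q \in \Sigma$ with $d_K(\hat a,\hat q) \leq \sigma$. A geodesic $\eta$ from $a$ to $q$ contains at most $6\sigma$ bridges. Let $Q$ be a piece met by $\eta$, and let $c$ and $c'$ be the first and last vertices of $\eta$ in $Q$. They are entry points in $Q$ of $a$ and $q$, respectively. We claim that
\begin{equation} \label{eq:step}
d\bigl(c,\Sigma \cup \{c'\}\bigr) \leq 3\delta.
\end{equation}

For some $x_0 \in \{x,y\}$, the subpath of $[x,y]$ from $x_0$ to $a$ meets $Q$ at most in its last vertex. Indeed, if $Q=P$ we take $x_0=x$; and if $Q \neq P$ then $a \notin Q$, so by convexity $[x,y]$ cannot meet $Q$ on both sides of $a$. Hence $d(c,\pi_Q(x_0)) \leq \delta$. Now follow $\Sigma$ from $x_0$ until it first meets $Q$ or, if $\Sigma$ misses $Q$, until it reaches $q$. This route consists of at most two geodesics, and Lemma~\ref{lem:entry}\ref{it:entry} applies to each. So $\pi_Q(x_0)$ is within $2\delta$ of a vertex of $\Sigma$ in the first case, and of $c'$ in the second. This proves \eqref{eq:step}.

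By \eqref{eq:step}, the path $\eta$ crosses each piece in at most $3\delta$ steps, until it enters a piece at a vertex within $3\delta$ of $\Sigma$. This happens at the latest in its last piece, where $c'=q \in \Sigma$. Therefore $d(a,\Sigma) \leq 6\sigma(3\delta+1)+3\delta$.
\end{proof}

\subsection{Tangent balls}

Both theorems will follow from the next proposition. The idea of using the Helly property in a piece where two balls touch comes from \cite[Section~4.2]{OV}. Note that the constant $C$ does not appear in the first two inequalities.

\begin{prop} \label{prop:tangent}
If all pieces are $\xi$-coarsely Helly, then there is a constant $C$ with the following property. Let $B_r(x)$ and $B_{r'}(y)$ be balls in $Y$ with $r+r'=d(x,y)$. Let $B_{r_i}(x_i)$, $i \in \mathcal{I}$, be pairwise intersecting balls, each meeting both $B_r(x)$ and $B_{r'}(y)$. Then some vertex $p$ satisfies
\[
d(p,x) \leq r+\xi, \qquad d(p,y) \leq r'+\xi, \qquad d(p,x_i) \leq r_i+C \quad \text{for all } i \in \mathcal{I}.
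\]
\end{prop}

\begin{proof}
Let $w$ be the vertex at distance $r$ from $x$ on a geodesic $[x,y]$. Let $P$ be the piece containing $w$, and let $a$ and $b$ be the first and last vertices of $[x,y]$ in $P$. Write $\pi=\pi_P$ and $\tau_i = \max\{r_i-d(x_i,P),0\}$. We check that the balls
\[
B_{d(a,w)}(a), \qquad B_{d(b,w)}(b), \qquad B_{\tau_i+6\delta}(\pi(x_i)) \quad (i \in \mathcal{I})
\]
of the graph $P$ intersect pairwise.

The first two contain $w$. By Lemma~\ref{lem:entry}\ref{it:ball}, the ball with index $i$ contains $\pi(B_{r_i}(x_i))$, so any two of the indexed balls meet. Next, $d(a,\pi(x)) \leq \delta$, and hence $r-d(x,P) \leq r-d(x,a)+\delta = d(a,w)+\delta$. Choose $z \in B_r(x) \cap B_{r_i}(x_i)$. Two applications of Lemma~\ref{lem:entry}\ref{it:ball} give
\begin{align*}
d(a,\pi(x_i)) &\leq d(a,\pi(x)) + d(\pi(x),\pi(z)) + d(\pi(z),\pi(x_i)) \\
&\leq \delta + \bigl(d(a,w)+3\delta\bigr) + (\tau_i+2\delta) = d(a,w)+\tau_i+6\delta.
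\end{align*}
So the first ball meets every indexed ball, and by symmetry so does the second.

Since $P$ is $\xi$-coarsely Helly, some $p \in P$ is within $\xi$ of all these balls. Then $d(p,x) \leq d(x,a)+d(a,w)+\xi = r+\xi$, and likewise $d(p,y) \leq r'+\xi$. Moreover, $d(p,\pi(x_i)) \leq \tau_i+6\delta+\xi$ for every $i$.

If $r_i \geq d(x_i,P)$, the last inequality gives $d(p,x_i) \leq r_i+6\delta+\xi$. Otherwise $\tau_i=0$. By Lemma~\ref{lem:thin}, the vertex $p$ is then within $D=\mu+6\delta+\xi$ of a vertex $q$ on a geodesic from $x_i$ to $x$ or to $y$; by symmetry, say to $x$. We have $d(x,q) \geq d(x,y)-d(y,p)-D \geq r-\xi-D$ and $d(x,x_i) \leq r+r_i$. Therefore
\[
d(p,x_i) \leq D + d(x,x_i)-d(x,q) \leq r_i+2D+\xi.
\]
Thus $C=2D+\xi$ works in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Choose the graphs $\Gamma_j$ to be $\xi$-coarsely Helly for a common $\xi$, so that Proposition~\ref{prop:tangent} applies. As $G$ acts geometrically on $Y$, it suffices to show that $Y$ is $C$-coarsely Helly. Let $B_{r_i}(x_i)$, $i \in \mathcal{I}$, be a non-empty family of pairwise intersecting balls. We produce a tangent pair in the usual way (cf.\ \cite{CE,Lang,OV}).

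Fix a vertex $x$. For any fixed $i_0$, the integers $d(x,x_i)-r_i$ are at most $d(x,x_{i_0})+r_{i_0}$. They therefore attain a maximum $r$, at an index $k$, say. If $r \leq 0$, then $x$ lies in all the balls. Otherwise $B_r(x)$ meets all the balls, and $r+r_k=d(x,x_k)$. Proposition~\ref{prop:tangent}, with $y=x_k$ and $r'=r_k$, gives a vertex of $\bigcap_i B_{r_i+C}(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Choose the graphs $\Gamma_j$ to be Helly, so that Proposition~\ref{prop:tangent} holds with $\xi=0$. We have just seen that $Y$ is coarsely Helly. By Theorem~\ref{thm:ccgho}, it remains to show that $Y$ has stable intervals.

Let $w \in I(x,y)$, and let $x'$ be adjacent to $x$. Put $r' = \min\{d(w,y),d(x',y)\}$ and $r=d(x',y)-r'$. Since $d(w,y) \leq d(x,y) \leq d(x',y)+1$, we have
\[
d(w,y) \leq r'+1 \qquad\text{and}\qquad d(x',w) \leq 1+d(x,y)-d(w,y) \leq r+2.
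\]
Hence $B_2(w)$ meets both $B_r(x')$ and $B_{r'}(y)$. Proposition~\ref{prop:tangent} gives a vertex $p \in B_r(x') \cap B_{r'}(y)$ with $d(p,w) \leq C+2$. As $r+r'=d(x',y)$, this vertex lies in $I(x',y)$.
\end{proof}

\end{document}
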